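\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\HX}{\mathrm{HX}}

\begin{document}
\title{Broken gradients and contrast-independent preconditioning\\ for $H(\curl)$ interface problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study edge elements for $\curl\alpha\curl u+\beta u=f$ in three dimensions, where $\alpha$ and $\beta$ are constant on materials separated by disjoint closed Lipschitz interfaces. The known contrast-independent bounds for the Hiptmair--Xu preconditioner tie the jumps of $\beta$ to those of $\alpha$. We prove that such a restriction is necessary. If the two coefficients jump in opposite directions, the condition number can grow like $1/h$, and we determine its exact order for a single inclusion. The fields responsible are broken gradients. Adding them to the Helmholtz decomposition yields a residual estimator of the algebraic error, and a preconditioner, whose constants are independent of the mesh size and of all values of $\alpha$ and $\beta$. The bounds contain no logarithm and hold for any topology.
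\end{abstract}

\section{Introduction}
Electromagnetic devices combine iron, copper and air, whose properties differ by many orders of magnitude. Each implicit time step of the eddy current model leads to the interface problem
\begin{equation}\label{pde}
\curl\alpha\curl u+\beta u=f .
\end{equation}
Here $\alpha$ is the reciprocal of the permeability, and $\beta$ is the conductivity divided by the time step, or a small regularization in an insulator. The two coefficients are unrelated. At the surface of a ferromagnetic conductor they jump in opposite directions, since iron has small $\alpha$ and large $\beta$.

Fast solvers for \eqref{pde} fall into two families. Domain decomposition methods \cite{DW,BDNT} can accommodate both coefficients, at the price of $H(\curl)$ solves or eigenproblems on subdomains. Auxiliary space methods \cite{Xu} reduce the problem to scalar ones. The standard method of this kind is the Hiptmair--Xu (HX) preconditioner \cite{HX,KV}, which combines a smoother, a vector Laplacian and one scalar Laplacian. It rests on a regular Helmholtz decomposition, and it is uniform in the mesh size for constant coefficients.

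For discontinuous coefficients, Xu and Zhu \cite{XZ} obtained a contrast-independent bound for two materials. Hu \cite{Hu} treated general polyhedral partitions up to logarithmic factors; see also \cite{HSZ}. These analyses restrict how the jumps of $\beta$ may be related to those of $\alpha$. To our knowledge it has remained open whether the HX preconditioner, or any preconditioner made of a fixed number of nodal solves, is uniform when the jumps are independent.

We answer both questions for any number of materials separated by disjoint closed Lipschitz interfaces. For the HX preconditioner the answer is negative. Put $a=\max\{\alpha,\beta h^2\}$. Each interface between materials $i$ and $j$ with $a_i\ge a_j$ forces a condition number of order at least
\begin{equation}\label{mu}
\mu_{ij}=\min\Big\{\frac{\beta_j}{\beta_i},\ \Big(\frac{a_i}{a_j}\Big)^{1/2},\ \Big(\frac{\beta_j}{a_j}\Big)^{1/2}\Big\}
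\end{equation}
(Theorem \ref{thm:lower}). This can be as large as $1/h$. For one inclusion of trivial topology the exact order is $1+\mu_{12}$ (Theorem \ref{thm:sharp}). The second answer is positive. With one scalar problem per material, the condition number is bounded independently of $h$, $\alpha$ and $\beta$ (Theorem \ref{thm:main}).

Broken gradients also arise in the a posteriori analysis of immersed finite elements by He and Zhang \cite{HZ}, which builds on \cite{DDPV}. Their discrete functions are discontinuous near the interface, so their broken gradients are not gradients. They isolate the defect by a Helmholtz decomposition, measure it by the jump of the tangential derivative, and handle the remainder with a Cl\'ement operator adapted to the coefficient. In our setting, a field that is a gradient in one material and zero in the next pays only for its tangential jump. This can be far cheaper than any representation by a global gradient and a regular field. Broken gradients must therefore form a separate component of the Helmholtz decomposition, and the residual must be tested against them.

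The main new estimate is Lemma \ref{lem:key}. It constructs a regular vector potential in one material whose trace is controlled by the impedance of the neighbouring material. Its proof fixes a gauge by integrating across the interface. Removing the materials in order of decreasing coefficient is a known device \cite{XZ,HSZ}, and cut-off gradients also appear in the split near-kernel coarse spaces of \cite{BDNT}. We do not treat junctions of three materials or graded meshes, and our constants depend on the geometry.

Section \ref{s2} describes the problem and its discretization. Section \ref{s3} defines the estimator and the preconditioner. Reliability is proved in Section \ref{s4} and efficiency in Section \ref{s5}. Section \ref{s6} determines the behaviour of the HX preconditioner.

\section{Interface Problems and Edge Elements}\label{s2}
Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz polyhedron. Let $\Gamma\subset\Omega$ be a finite union of disjoint \emph{interfaces} $\gamma$, each a compact connected polyhedral Lipschitz surface without boundary. The components of $\Omega\setminus\Gamma$ are grouped into \emph{materials} $\Omega_1,\dots,\Omega_M$, with different materials on the two sides of each interface. On $\Omega_i$ we have $\alpha=\alpha_i>0$ and $\beta=\beta_i>0$. A \emph{union of materials} includes the interfaces between its members, so it is a Lipschitz open set.

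We write $\|\cdot\|_G$ and $\|\cdot\|_{1,G}$ for the $L^2(G)$ and $H^1(G)$ norms, and omit $G=\Omega$. On $H_0(\curl,\Omega)$ put
\[
\mathcal A(u,v)=(\alpha\curl u,\curl v)+(\beta u,v),\qquad \en{v}^2=\mathcal A(v,v).
\]

Each interface has a smooth transversal unit vector field $m$. For small $\delta$, the map $\Psi(x,t)=x+t\,m(x)$ is bi-Lipschitz from $\gamma\times(-\delta,\delta)$ onto a collar $N_\gamma$ \cite{HMT}. We take the closed collars to be disjoint and contained in $\Omega$. Fix $\delta_0\le\min\{1,\delta/2\}$ so that all points within distance $2\delta_0$ of $\gamma$ have $|t|<\delta/2$.

Let $\rho$ be the reflection $t\mapsto-t$. An $H^1$ field $w$ is continued across $\gamma$ by $w\circ\rho$. An $H(\curl)$ field $v$ is continued by $\rho^*v=D\rho^T(v\circ\rho)$. This preserves the tangential trace, and $|\rho^*v|\lesssim|v|\circ\rho$, $|\curl\rho^*v|\lesssim|\curl v|\circ\rho$.

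\subsection{Triangulation}
The mesh is a shape-regular, quasi-uniform tetrahedral mesh that resolves $\Gamma$, with maximal diameter $h\le\delta_0$. Constants hidden in $\lesssim$ and $\simeq$ depend only on $\Omega$, $\Gamma$ and the mesh regularity constants. They never depend on $h$, $\alpha$ or $\beta$.

Let $V_h\subset H_0(\curl,\Omega)$ be the lowest order N\'ed\'elec space, with edge basis $\{\varphi_e\}$ and edge interpolation operator $\Pi$. Let $W_h\subset H^1_0(\Omega)^3$ be the continuous piecewise linear vector fields. The discrete solution $u_h\in V_h$ satisfies $\mathcal A(u_h,v)=(f,v)$ for all $v\in V_h$.

We use four known results. In (K2)--(K4), $G$ is a union of materials and $\Sigma$ is a union of components of $\partial G$. The space $H_\Sigma(\curl,G)$ consists of the fields with zero tangential trace on $\Sigma$.
\begin{description}
\item[(K1)] If $w$ is an $H^1$ field whose curl is constant on each element $K$, then $\Pi w$ is defined, $\curl\Pi w=\curl w$, and $\|w-\Pi w\|_K\lesssim h\|\nabla w\|_K$ \cite{Hip,HX}.
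\item[(K2)] Every $v\in H_\Sigma(\curl,G)$ equals $w+\nabla p$, where $w\in H^1(G)^3$ and $p\in H^1(G)$ vanish on $\Sigma$, $\|w\|_G\lesssim\|v\|_G$, and $\|w\|_{1,G}\lesssim\|v\|_G+\|\curl v\|_G$ \cite{HP}.
\item[(K3)] If $v\in H_\Sigma(\curl,G)$ is $L^2$-orthogonal to the curl-free fields of this space, then $\|v\|_G\lesssim\|\curl v\|_G$ \cite{BPS}.
\item[(K4)] There are uniformly $L^2$-bounded projections $P_1$ and $P_2$ onto the N\'ed\'elec and Raviart--Thomas spaces on $G$ with zero boundary conditions, and $\curl P_1=P_2\curl$ on $H_0(\curl,G)$ \cite{CW}.
\end{description}

\subsection{Effective coefficients}
Define the piecewise constants
\begin{equation}\label{coef}
a_i=\max\{\alpha_i,\beta_ih^2\},\qquad \ell_i=\min\{\delta_0,(a_i/\beta_i)^{1/2}\},\qquad b_i=\frac{a_i}{\ell_i^2},\qquad \zeta_i=\frac{a_i}{\ell_i}.
\end{equation}
Thus $\ell_i$ is the skin depth truncated to $[h,\delta_0]$, and $\zeta_i$ is an impedance. Note that $b_i=\max\{\beta_i,a_i\delta_0^{-2}\}$ and $b_ih^2\le a_i$.

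We number the materials so that $a_1\ge\dots\ge a_M$. Let $U_k$ be the union of the first $k$ materials, with $U_0=\emptyset$. For $0\le k\le M$ set
\[
E_k(v)=\|a^{1/2}\curl v\|^2+\|\beta^{1/2}v\|_{U_k}^2+\|b^{1/2}v\|^2_{\Omega\setminus U_k}.
\]
Then $E_0\ge\dots\ge E_M$. By the inverse inequality, $E_M(v)\simeq\en v^2$ on $V_h$. For the same reason $\alpha$ may be replaced by $a$ in the norm
\[
\|w\|_W^2=\|\alpha^{1/2}\nabla w\|^2+\|\beta^{1/2}w\|^2,\qquad w\in W_h .
\]

\section{Residual-Based Estimator and Preconditioner}\label{s3}
Let $q$ be continuous and piecewise linear on $U_k$, and extend $\nabla q$ by zero edge values. Across an interface $\gamma$ to $\Omega_j$, this costs an energy of order at most $(\alpha_j/h+\beta_jh)\|\nabla_\gamma q\|_\gamma^2$. Up to the weight, this is the tangential jump term of \cite{HZ}. Spreading the jump over a layer of width $\ell$ changes the weight to $\alpha_j/\ell+\beta_j\ell$, which suggests the width $\ell_j$.

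For $1\le k\le M$, let $\chi_k$ be the continuous piecewise linear function that equals $1$ on $U_k$ and has the values
\[
\chi_k(z)=\max\{0,\,1-\dist(z,U_k)/\ell_j\}\qquad\text{at the vertices } z\in\overline\Omega_j,\ j>k.
\]
Let $D_k$ be the union of the elements on which $\chi_k\not\equiv0$. It consists of $U_k$ and of \emph{layers}. A layer in $\Omega_j$ lies within distance $2\ell_j$ of an interface, and $|\nabla\chi_k|\lesssim\ell_j^{-1}$ there.

Let $Y_k$ be the space of curl-free N\'ed\'elec fields on the submesh $D_k$ with zero edge values on $\partial\Omega$. Define
\[
\|y\|_{Y_k}^2=\|\beta^{1/2}y\|^2_{U_k}+\|b^{1/2}y\|^2_{D_k\setminus U_k},\qquad T_ky=\Pi(\chi_ky)\in V_h,
\]
where $\chi_ky$ is extended by zero. We call $T_ky$ a \emph{broken gradient}. Note that $T_ky=y$ on $U_k$. For $k=M$ there are no layers, and $Y_M$ is the kernel of the curl in $V_h$.

Let $\tilde u\in V_h$ be any approximation of $u_h$, with residual $r(v)=(f,v)-\mathcal A(\tilde u,v)$. The estimator is
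\begin{equation}\label{eta}
\eta^2=\sum_e\frac{r(\varphi_e)^2}{\en{\varphi_e}^2}+\sup_{w\in W_h}\frac{r(\Pi w)^2}{\|w\|_W^2}+\sum_{k=1}^M\sup_{y\in Y_k}\frac{r(T_ky)^2}{\|y\|_{Y_k}^2}.
\end{equation}
The preconditioner is the symmetric matrix $B$ with $\eta^2=r^TBr$. Omitting the terms with $k<M$ gives the HX preconditioner $B_{\HX}$. We write $A$ for the matrix of $\mathcal A$, and $\|v\|_J^2=\sum_ev_e^2\en{\varphi_e}^2$ for $v=\sum_e v_e\varphi_e$.

\begin{lemma}\label{lem:bdd}
For $v\in V_h$, $w\in W_h$ and $y\in Y_k$,
\begin{gather*}
E_0(v)\lesssim h^{-2}\|a^{1/2}v\|^2\simeq\|v\|_J^2,\\
\en{\Pi w}\lesssim\|w\|_W,\qquad E_0(\Pi w)\lesssim\|a^{1/2}\nabla w\|^2+\|b^{1/2}w\|^2,\\
E_k(T_ky)\lesssim\|y\|_{Y_k}^2,\qquad E_0(T_ky)\lesssim\|b^{1/2}y\|_{D_k}^2 .
\end{gather*}
\end{lemma}
\begin{proof}
The first line follows from the inverse inequality, $bh^2\le a$, and $\en{\varphi_e}^2\simeq h^{-1}\sum_{K\supset e}a|_K$. For the second, use $\curl\Pi w=\curl w$ and $\|\Pi w\|_K\lesssim\|w\|_K$. Finally, $y$ is constant on each element $K$. Hence $\|T_ky\|_K\lesssim\|y\|_K$ and $\curl T_ky=\nabla\chi_k\times y$. This curl vanishes in $U_k$, and $a_j|\nabla\chi_k|^2\lesssim b_j$ in $\Omega_j$ for $j>k$.
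\end{proof}

\section{Global Reliability}\label{s4}
We show that every $u\in V_h$ splits stably into the components tested in \eqref{eta}.

\subsection{Helmholtz decomposition}
\begin{lemma}\label{lem:R}
Let $G$ and $\Sigma$ be as in {\rm(K2)}. For each $v\in H_\Sigma(\curl,G)$ there is $R_\Sigma v\in H^1(G)^3$, vanishing on $\Sigma$, such that $\curl R_\Sigma v=\curl v$ and
\begin{gather}
\|R_\Sigma v\|_G\lesssim\|v\|_G,\qquad\|R_\Sigma v\|_{1,G}\lesssim\|\curl v\|_G,\label{R1}\\
\|R_\Sigma v\|^2_{\partial G}\lesssim\min\{\|v\|_G,\|\curl v\|_G\}\,\|\curl v\|_G.\label{R2}
\end{gather}
\end{lemma}
\begin{proof}
Subtract from $v$ its $L^2$ projection onto the curl-free fields, and apply (K2) and (K3) to the difference. This gives \eqref{R1}. The trace inequality $\|w\|_{\partial G}^2\lesssim\|w\|_G\|w\|_{1,G}$ gives \eqref{R2}.
\end{proof}

The next lemma is Cartan's homotopy formula along the fibres of a collar. We write $v(t)$ for the function $v\circ\Psi(\cdot,t)$ on $\gamma$.

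\begin{lemma}[Gauge]\label{lem:gauge}
Let $v\in H(\curl,N_\gamma)$ and let $J\Subset(-\delta,\delta)$ be an interval. Let $J_t$ be the smallest interval containing $J$ and $t$. Then $v=g+\nabla q$ with $q\in H^1(N_\gamma)$, and for almost every $t$,
\[
\|g(t)\|_\gamma\lesssim\frac1{|J|}\int_J\|v(s)\|_\gamma\,ds+\int_{J_t}\|(\curl v)(s)\|_\gamma\,ds,\qquad
\|q(t)\|_\gamma\lesssim\int_{J_t}\|v(s)\|_\gamma\,ds .
\]
\end{lemma}
\begin{proof}
By mollification we may assume that $v$ is smooth. Its components in collar coordinates are $v_0=m\cdot(v\circ\Psi)$ and $v_\tau=(D_x\Psi)^T(v\circ\Psi)$. Since $\Psi$ is bi-Lipschitz, $|v\circ\Psi|\simeq|v_0|+|v_\tau|$. On each face of $\gamma$ the chain rule gives
\[
\partial_tv_\tau-\nabla_xv_0=c:=(D_x\Psi)^T\big((\curl v)\circ\Psi\times m\big).
\]
Define the Lipschitz function $q(x,t)=|J|^{-1}\int_J\int_s^tv_0(x,s')\,ds'\,ds$. Then $g=v-\nabla q$ has the components
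\[
g_0=0,\qquad g_\tau(t)=\frac1{|J|}\int_J\Big(v_\tau(s)+\int_s^tc(s')\,ds'\Big)ds .
\]
Both bounds follow from Minkowski's inequality.
\end{proof}

Now fix $k$ and a union $G$ of materials with indices at most $k$. Let $\mathcal F$ be the set of interfaces that separate $G$ from a material of index larger than $k$. Let $\Sigma$ be the rest of $\partial G$. For $\gamma\in\mathcal F$ we denote that larger index by $j=j(\gamma)$, and we orient the collar so that $t>0$ in $G$. Put
\[
N_\gamma^-=\{-\delta<t<0\},\qquad S_\gamma=\{x:\dist(x,\gamma)\le2\ell_j\}.
\]
Let $G^+$ be the union of $G$ and the collars $N_\gamma$, $\gamma\in\mathcal F$. Let $G^*$ be the union of $G$ and the half collars $\{|t|<\delta/2\}$ of these interfaces.

\begin{lemma}[Helmholtz decomposition across interfaces]\label{lem:key}
Let $\sigma\ge0$, and let $v\in H(\curl,G^+)$ have zero tangential trace on $\Sigma$. Put
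\[
E=a_k\|\curl v\|_G^2+\sigma\|v\|_G^2+\sum_{\gamma\in\mathcal F}\big(a_j\|\curl v\|^2_{N_\gamma^-}+b_j\|v\|^2_{N^-_\gamma}\big).
\]
There is $w\in H^1(G^*)^3$, vanishing on $\Sigma$, such that $\curl w=\curl v$ in $G^*$ and
\begin{equation}\label{key}
a_k\|w\|_{1,G}^2+\sigma\|w\|_G^2+\sum_{\gamma\in\mathcal F}\big(\zeta_j\|w\|_\gamma^2+a_j\|\nabla w\|^2_{G^*\cap N_\gamma^-}+b_j\|w\|^2_{S_\gamma}\big)\lesssim E .
\end{equation}
\end{lemma}
\begin{proof}
\emph{Step 1: construction in $G$.} For $\gamma\in\mathcal F$ put $L=a_k/\zeta_j$. Since $a_k\ge a_j$, we have $L\ge\ell_j$. Call $\gamma$ \emph{stiff} if $L<\delta_0$ and $\sigma<\zeta_j/L$.

For a stiff $\gamma$, apply Lemma \ref{lem:gauge} with $J=(-\ell_j,0)$. Use the Cauchy--Schwarz inequality separately on $(-\ell_j,0)$ and on $(0,L)$. For $-\ell_j<t<L$ this gives
\begin{align}
\|g(t)\|_\gamma^2&\lesssim\ell_j^{-1}\|v\|^2_{N_\gamma^-}+\ell_j\|\curl v\|^2_{N_\gamma^-}+L\|\curl v\|_G^2\lesssim E/\zeta_j,\label{g}\\
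\|q(t)\|_\gamma^2&\lesssim\ell_j\|v\|_{N_\gamma^-}^2+L\|v\|_G^2 .\label{q}
\end{align}
In \eqref{g} we used $b_j\ell_j=a_j/\ell_j=a_k/L=\zeta_j$.

Let $\theta=\theta(t)$ equal $1$ for $t\le L/2$ and $0$ for $t\ge L$, with $|\theta'|\lesssim1/L$. In $G$ define $v_\gamma=\theta g$. Since $\curl v_\gamma=\theta\curl v+\nabla\theta\times g$, the bound \eqref{g} yields
\begin{equation}\label{vg}
\|v_\gamma\|_G^2\lesssim\frac{LE}{\zeta_j},\qquad\|\curl v_\gamma\|_G^2\lesssim\frac E{a_k}+\frac E{L\zeta_j}=\frac{2E}{a_k}.
\end{equation}
In particular $\sigma\|v_\gamma\|_G^2\lesssim E$. Next set
\[
v'=v-\sum_{\gamma\text{ stiff}}\big(v_\gamma+\nabla(\theta q)\big)\quad\text{in }G.
\]
In a stiff collar, $v'=(1-\theta)v-q\nabla\theta$. So $v'$ vanishes near every stiff interface. By \eqref{q},
\[
\|q\nabla\theta\|_G^2\lesssim(\ell_j/L)\|v\|_{N_\gamma^-}^2+\|v\|_G^2 .
\]
Moreover $\ell_j\le L$ and $\sigma<\zeta_j/L\le b_j$. Together with \eqref{vg} this shows that
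\begin{equation}\label{vp}
a_k\|\curl v'\|_G^2+\sigma\|v'\|_G^2\lesssim E .
\end{equation}
Let $\Sigma'$ be the union of $\Sigma$ and the stiff interfaces, and define
\[
w=R_{\Sigma'}v'+\sum_{\gamma\text{ stiff}}R_{\partial G\setminus\gamma}\,v_\gamma\quad\text{in }G .
\]
Then $\curl w=\curl v$ in $G$. By \eqref{R1}, \eqref{vg} and \eqref{vp}, the first two terms of \eqref{key} are $\lesssim E$.

On a stiff interface only one summand of $w$ has a nonzero trace, and \eqref{R2} and \eqref{vg} give
\[
\|w\|_\gamma^2\lesssim(LE/\zeta_j)^{1/2}(E/a_k)^{1/2}=E/\zeta_j .
\]
On any other $\gamma\in\mathcal F$ only $R_{\Sigma'}v'$ contributes. There either $\zeta_j\le a_k/\delta_0$ or $\zeta_j^2\le\sigma a_k$. In both cases \eqref{R2} and \eqref{vp} give $\zeta_j\|w\|_\gamma^2\lesssim E$.

\emph{Step 2: continuation across $\gamma\in\mathcal F$.} Define
\[
d=v-w\circ\rho-\rho^*(v-w)\quad\text{for }t<0,\qquad d=0\quad\text{for }t>0 .
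\]
The tangential traces match, so $d\in H(\curl,N_\gamma)$. The field $\rho^*(v-w)$ is curl-free. Hence $\curl d=\curl(v-w\circ\rho)$ for $t<0$, and $a_j\|\curl d\|_{N_\gamma}^2\lesssim E$ because $a_j\le a_k$.

Apply Lemma \ref{lem:gauge} to $d$ with $J=(0,\delta/2)$. The resulting field $\tilde g$ has the same curl as $d$, vanishes for $t>0$, and satisfies $\|\tilde g\|_{N_\gamma}\lesssim\|\curl d\|_{N_\gamma}$. Multiply $\tilde g$ by a fixed cutoff that equals $1$ for $t\ge-\delta/2$ and $0$ for $t\le-3\delta/4$. The product belongs to $H_0(\curl,\Omega_j)$. Lemma \ref{lem:R} on $\Omega_j$ then provides $w'\in H_0^1(\Omega_j)^3$ with
\[
\curl w'=\curl d\quad\text{for }-\delta/2<t<0,\qquad a_j\|\nabla w'\|^2_{\Omega_j}\lesssim E .
\]
Set $w=w\circ\rho+w'$ for $-\delta/2<t<0$. Then $w\in H^1(G^*)^3$ and $\curl w=\curl v$ in $G^*$, and the fourth term of \eqref{key} is $\lesssim E$. Finally, integration along the fibres gives
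\begin{equation}\label{strip}
b_j\|w\|^2_{S_\gamma}\lesssim b_j\big(\ell_j\|w\|_\gamma^2+\ell_j^2\|\nabla w\|^2_{G^*\cap N_\gamma}\big)=\zeta_j\|w\|_\gamma^2+a_j\|\nabla w\|_{G^*\cap N_\gamma}^2\lesssim E .
\end{equation}
\end{proof}

Suppose that the field $v$ in Lemma \ref{lem:key} is a N\'ed\'elec field. Then $w$ has piecewise constant curl, and we may define
\begin{equation}\label{y}
y=v-\Pi w\ \text{ on $G$ and on the layers at }\mathcal F,\qquad y=0\ \text{ on the rest of }D_k .
\end{equation}
The edge values of $y$ vanish on $\Sigma$, and layers at different interfaces are disjoint. Hence $y\in Y_k$ by (K1). From (K1), \eqref{key} and $bh^2\le a$ we obtain
\begin{equation}\label{yb}
a_k\|\Pi w\|_G^2+\|b^{1/2}y\|^2_{D_k\setminus U_k}\lesssim E .
\end{equation}

\subsection{Cl\'ement-type interpolation and discrete extension}
We use the one-sided averages of \cite{BV}. For a vertex $z\notin\partial\Omega$, take the material of smallest index that touches $z$. Let $g_z$ be the mean of $g$ over the elements of this material that contain $z$. Let $I_hg\in W_h$ have the nodal values $g_z$. Denote by $\omega_K$ the union of the elements that meet $K$.

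\begin{lemma}\label{lem:cl}
For $g\in H^1_0(\Omega)^3$ and $K\subset\overline\Omega_i$,
\[
\|I_hg\|_K\lesssim\|g\|_{\omega_K\cap U_i},\qquad\|\nabla I_hg\|_K+h^{-1}\|g-I_hg\|_K\lesssim\|\nabla g\|_{\omega_K\cap U_i}.
\]
\end{lemma}
\begin{proof}
Let $z$ be a vertex of $K$, and let $\omega$ be the part of its star that lies in $U_i$. This set is connected through faces, and it contains $K$ and the averaging set. Thus $h^{3/2}|g_z|\lesssim\|g\|_\omega$, and $\|g-g_z\|_\omega\lesssim h\|\nabla g\|_\omega$ by the Poincar\'e inequality. For $z\in\partial\Omega$, take $g_z=0$ and use the Friedrichs inequality. Multiplying by the hat functions and summing over the four vertices gives the claim.
\end{proof}

\begin{lemma}\label{lem:ext}
Let $S$ and $G$ be disjoint unions of materials, and let $u\in V_h$. There is a N\'ed\'elec field $u^S$ on $G$ that has the edge values of $u$ on $\partial G\cap\partial S$, has zero edge values on the rest of $\partial G$, and satisfies $\|u^S\|_{H(\curl,G)}\lesssim\|u\|_{H(\curl,S)}$.
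\end{lemma}
\begin{proof}
Reflection and a fixed cutoff give a field $\hat u\in H(\curl,G)$ with these traces and this bound. Let $u^0$ be the N\'ed\'elec field on $G$ with the prescribed boundary values and zero interior values. Then $\|u^0\|_G\lesssim\|u\|_S$. The field $u^S=u^0+P_1(\hat u-u^0)$ has the right traces and the right $L^2$ bound.

Let $c^0$ be the Raviart--Thomas field with the boundary fluxes of $\curl u^0$ and zero interior fluxes. Then $\|c^0\|_G\lesssim\|\curl u\|_S$, and $P_2$ reproduces $\curl u^0-c^0$. Therefore $\curl u^S=c^0+P_2(\curl\hat u-c^0)$, which gives the bound on the curl.
\end{proof}

The decomposition proceeds in two stages. The first runs from $k=M$ down to $k=1$ and replaces $\beta$ by $b$.

\begin{lemma}\label{lem:st1}
For $u\in V_h$ and $1\le k\le M$ there is $y\in Y_k$ with $\|y\|^2_{Y_k}+E_{k-1}(u-T_ky)\lesssim E_k(u)$.
\end{lemma}
\begin{proof}
If $b_k=\beta_k$, take $y=0$. Otherwise $\beta_k<b_k=a_k\delta_0^{-2}$. Let $G$ be the union of the materials $\Omega_i$ with $i\le k$ and $\beta_i<b_k$. It contains $\Omega_k$. Let $S$ be the union of the other materials in $U_k$. On $S$ we have $a\ge a_k$ and $\beta\ge a_k$. So Lemma \ref{lem:ext} gives $a_k\|u^S\|^2_{H(\curl,G)}\lesssim E_k(u)$.

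Put $v=u-u^S$ in $G$, and $v=u$ in $G^+\setminus G$. This field has zero tangential trace on $\Sigma$. Apply Lemma \ref{lem:key} with $\sigma=0$, for which $E\lesssim E_k(u)$, and define $y$ by \eqref{y}. In $G$ we have $u-y=u^S+\Pi w$. Hence \eqref{yb} implies
\[
b_k\|u-y\|_G^2\lesssim E_k(u).
\]
Since $\beta<b_k$ in $G$, this bound and \eqref{yb} give $\|y\|_{Y_k}^2\lesssim E_k(u)$. Lemma \ref{lem:bdd} now yields $E_k(u-T_ky)\lesssim E_k(u)$. The one remaining term of $E_{k-1}(u-T_ky)$ is $b_k\|u-y\|^2_{\Omega_k}$, which was just estimated.
\end{proof}

The second stage runs from $k=1$ up to $k=M$ and removes one material at a time.

\begin{lemma}\label{lem:st2}
Let $u\in V_h$ vanish in $U_{k-1}$. There are $v_h\in V_h$, $w_h\in W_h$ and $y\in Y_k$ such that $u'=u-v_h-\Pi w_h-T_ky$ vanishes in $U_k$ and
\[
\|v_h\|_J^2+\|a^{1/2}\nabla w_h\|^2+\|b^{1/2}w_h\|^2+\|b^{1/2}y\|^2_{D_k}+E_0(u')\lesssim E_0(u).
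\]
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:key} to $v=u$ with $G=\Omega_k$ and $\sigma=b_k$, and define $y$ by \eqref{y}. Then $E\le E_0(u)$. The bound on $y$ follows from \eqref{yb}, \eqref{key} and (K1).

Let $g=\chi_kw$ on $\Omega_k$ and its layers, and $g=0$ elsewhere. Then $g\in H_0^1(\Omega)^3$. Since $a_j|\nabla\chi_k|^2\lesssim b_j$ in the layers, \eqref{key} gives $\|a^{1/2}\nabla g\|^2\lesssim E$. Put $w_h=I_hg$, which vanishes in $U_{k-1}$.

Because the $a_i$ are nonincreasing, Lemma \ref{lem:cl} yields $\|a^{1/2}\nabla w_h\|^2\lesssim E$. It also yields $b_k\|w_h\|^2_{\Omega_k}\lesssim b_k\|w\|_{\Omega_k}^2\lesssim E$. On $\Omega_j$ with $j>k$, the field $w_h$ depends only on the values of $g$ in the strips $S_\gamma$ with $j(\gamma)=j$. So $b_j\|w_h\|_{\Omega_j}^2\lesssim E$ by the last term of \eqref{key}.

Let $v_h$ have the edge values of $\Pi w-\Pi w_h$ on $\overline\Omega_k$, and zero values on all other edges. It vanishes in $U_{k-1}$, so $a\le a_k$ on its support. By scaling, (K1) and Lemma \ref{lem:cl},
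\[
\|v_h\|\lesssim\|v_h\|_{\Omega_k}\lesssim h\|\nabla w\|_{\Omega_k}.
\]
Thus $\|v_h\|_J^2\lesssim E$. In $\Omega_k$ we have $v_h+\Pi w_h+T_ky=\Pi w+y=u$, and in $U_{k-1}$ all terms vanish. The bound on $E_0(u')$ follows from Lemma \ref{lem:bdd}.
\end{proof}

\begin{theorem}[Global reliability]\label{thm:rel}
Every $u\in V_h$ has a decomposition
\begin{equation}\label{dec}
u=v+\Pi w+\sum_{k=1}^MT_ky_k,\qquad\|v\|_J^2+\|w\|_W^2+\sum_{k=1}^M\|y_k\|_{Y_k}^2\lesssim\en u^2,
\end{equation}
with $v\in V_h$, $w\in W_h$ and $y_k\in Y_k$. Consequently $\en{u_h-\tilde u}\lesssim\eta$ for all $\tilde u\in V_h$.
\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:st1} for $k=M,\dots,1$. The remainder has $E_0\lesssim\en u^2$. Then apply Lemma \ref{lem:st2} for $k=1,\dots,M$, after which the remainder is zero. Collecting terms and using $\alpha\le a$ and $\beta\le b$ gives \eqref{dec}.

Now decompose $u_h-\tilde u$ in this way. The Cauchy--Schwarz inequality gives
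\[
\en{u_h-\tilde u}^2=r(v)+r(\Pi w)+\sum_kr(T_ky_k)\lesssim\eta\,\en{u_h-\tilde u}. \qedhere
\]
\end{proof}

\section{Efficiency and the Condition Number}\label{s5}
\begin{theorem}\label{thm:main}
For all positive values $\alpha_1,\dots,\alpha_M$, $\beta_1,\dots,\beta_M$ and all $\tilde u\in V_h$,
\[
\eta\simeq\en{u_h-\tilde u}.
\]
Hence $\kappa(BA)\le C$, where $C$ depends only on $\Omega$, $\Gamma$ and the mesh regularity constants.
\end{theorem}
\begin{proof}
The first term of \eqref{eta} equals $\sup_vr(v)^2/\|v\|_J^2$. Since $r=\mathcal A(u_h-\tilde u,\cdot)$, Lemma \ref{lem:bdd} bounds each of the $M+2$ terms of \eqref{eta} by $C\en{u_h-\tilde u}^2$. Theorem \ref{thm:rel} gives the converse. In matrix form the equivalence reads $x^TABAx\simeq x^TAx$ for all $x$, which bounds the spectrum of $BA$ from both sides.
\end{proof}

\begin{remark}\rm
The problems on $Y_k$ are scalar. Suppose that $\Omega$ is simply connected with connected boundary and that every interface is homeomorphic to a sphere. The field \eqref{y} interpolates a curl-free field on $U_k$ and the adjoining half collars, and each component of this set is simply connected. That field is thus the gradient of a piecewise $H^2$ function, and $y$ is the gradient of its nodal interpolant. So $Y_k$ may be restricted to gradients, and
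\[
B=\operatorname{diag}(A)^{-1}+\Pi L^{-1}\Pi^T+\sum_{k=1}^MG_kL_k^{-1}G_k^T .
\]
Here $L$ is the matrix of $\|\cdot\|_W^2$. The matrix $L_k$ is the nodal stiffness matrix on $D_k$, modulo its kernel, with coefficient $\beta$ in $U_k$ and $b$ in the layers. On the edge from $z$ to $z'$,
\[
(G_kq)_e=\tfrac12\big(\chi_k(z)+\chi_k(z')\big)\big(q(z')-q(z)\big).
\]
For other topologies one adds cohomology generators, whose number depends only on the geometry. Each inverse may be replaced by a spectrally equivalent operator.
\end{remark}

\section{The Hiptmair--Xu Preconditioner}\label{s6}
We now show that the broken gradients cannot be omitted. For $u\in V_h$ let
\[
\mathcal C(u)=\min\big\{\|v\|_J^2+\|w\|_W^2+\|\beta^{1/2}z\|^2:\ u=v+\Pi w+z,\ v\in V_h,\ w\in W_h,\ z\in Y_M\big\}.
\]
The standard identity for additive preconditioners gives $\mathcal C(u)=u^TB_{\HX}^{-1}u$; see \cite{Xu,HX}. The largest eigenvalue of $B_{\HX}A$ is at least $1$ because of the Jacobi term, and it is bounded by Lemma \ref{lem:bdd}. Therefore
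\begin{equation}\label{kap}
\kappa(B_{\HX}A)\simeq\max_{u\in V_h}\ \mathcal C(u)/\en u^2 .
\end{equation}

\begin{theorem}\label{thm:lower}
If $\Omega_i$ and $\Omega_j$ share an interface and $i<j$, then $\kappa(B_{\HX}A)\gtrsim1+\mu_{ij}$, with $\mu_{ij}$ as in \eqref{mu}.
\end{theorem}
\begin{proof}
We may assume that $\mu=\mu_{ij}$ exceeds a large constant. Then $\ell_j=(a_j/\beta_j)^{1/2}$ and $b_j=\beta_j$. Choose coordinates and a fixed radius $r_0$ such that, in the ball of radius $2r_0$ about the origin, $\Omega_i=\{x_3>0\}$ and $\Omega_j=\{x_3<0\}$. Put $\lambda=\min\{r_0,(a_i/\beta_j)^{1/2}\}$. Then $\lambda/h\ge\lambda/\ell_j\gtrsim\mu$.

Fix a smooth function $\psi$ with compact support in the unit ball that does not vanish identically on $\{x_3=0\}$. Define
\[
q(x)=\lambda\,(\partial_1^2\psi)(x/\lambda),\qquad\phi(x)=(\partial_1\partial_3\psi,\,0,\,-\partial_1^2\psi)(x/\lambda).
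\]
The field $\phi$ is the curl of a compactly supported field. It has mean zero on $\Omega_i$, and $\|\phi\|^2\simeq\lambda^3$. Integration by parts gives $(\nabla q,\phi)_{\Omega_i}=c\lambda^3$ with a fixed $c>0$.

Let $q_h$ be the nodal interpolant of $q$, and let $u=T_i\nabla q_h$. We have $|\nabla q_h|\lesssim1$ and $|\nabla(q-q_h)|\lesssim h/\lambda$. Since $\lambda/h$ is large, this and Lemma \ref{lem:bdd} give
\[
(u,\phi)_{\Omega_i}\gtrsim\lambda^3,\qquad\en u^2\lesssim\beta_i\lambda^3+\beta_j\ell_j\lambda^2\lesssim\beta_j\lambda^3/\mu .
\]
Let $u=v+\Pi w+z$ attain $\mathcal C(u)$. As $z$ is curl-free, $(z,\phi)=0$. Hence
\[
(u,\phi)_{\Omega_i}=(v+\Pi w-w,\phi)_{\Omega_i}+(w,\phi)_{\Omega_i}-(z,\phi)_{\Omega_j}.
\]
Use (K1) in the first term, and the zero mean of $\phi$ with the Poincar\'e inequality in the second. This yields
\[
\lambda^3\lesssim\|v\|^2_{\Omega_i}+\lambda^2\|\nabla w\|_{\Omega_i}^2+\|z\|_{\Omega_j}^2\lesssim\Big(\frac{\lambda^2}{a_i}+\frac1{\beta_j}\Big)\mathcal C(u)\le\frac2{\beta_j}\,\mathcal C(u).
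\]
Thus $\mathcal C(u)\gtrsim\mu\en u^2$, and \eqref{kap} applies.
\end{proof}

For example, take $(\alpha_i,\beta_i)=(1,h)$ and $(\alpha_j,\beta_j)=(h^2,1)$. Then $\kappa(B_{\HX}A)\gtrsim1/h$, whereas $\kappa(BA)\lesssim1$.

\begin{theorem}\label{thm:sharp}
Let $M=2$, let $\Omega$ be simply connected with connected boundary, and let $\Gamma$ be homeomorphic to a sphere. Then $\kappa(B_{\HX}A)\simeq1+\mu_{12}$.
\end{theorem}
\begin{proof}
It remains to prove the upper bound. Write $\mu=\mu_{12}$, $\ell=\ell_2$ and $\zeta=\zeta_2$. Lemma \ref{lem:st1} with $k=2$ uses only $Y_2$. So it suffices to show $\mathcal C(u)\lesssim(1+\mu)E$, where $E=E_1(u)$. We first claim that $u=w+\nabla p$ in $\Omega_1$, where $w$ and $p$ vanish on $\partial\Omega\cap\partial\Omega_1$ and
\begin{equation}\label{claim}
a_1\|\nabla w\|_{\Omega_1}^2+\beta_1\|w\|^2_{\Omega_1}+\zeta\|w\|_\Gamma^2+\beta_2|p|^2_{H^{1/2}(\Gamma)}\lesssim(1+\mu)E .
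\end{equation}

Take $w$ from Lemma \ref{lem:key} with $G=\Omega_1$ and $\sigma=\beta_1$. The first three terms of \eqref{claim} are then $\lesssim E$, and $u-w=\nabla p$ in $G^*$. The trace inequality in $\Omega_1$ gives $|p|^2_{H^{1/2}(\Gamma)}\lesssim E/\beta_1$. Stretching the strip $\{-\ell<t<0\}$ to unit width gives $|p|^2_{H^{1/2}(\Gamma)}\lesssim E/(b_2\ell)=E/\zeta$. Since $\beta_2/\zeta\le(\beta_2/a_2)^{1/2}$, this proves \eqref{claim} unless
\[
\mu=(a_1/a_2)^{1/2}<\min\{\beta_2/\beta_1,\ \delta_0(\beta_2/a_2)^{1/2}\}.
\]

In that case $\beta_1<\beta_2=b_2$ and $\lambda:=(a_1/\beta_2)^{1/2}=\mu\ell<\delta_0$. Repeat Step 1 of Lemma \ref{lem:key}, treating $\Gamma$ as stiff, with $L$ replaced by $\lambda$. The bounds \eqref{g} and \eqref{q} persist because $\ell\le\lambda\le a_1/\zeta$. They now give
\[
\beta_2\|v_\Gamma\|^2_{\Omega_1}+a_1\|\curl v_\Gamma\|^2_{\Omega_1}+\beta_1\|v'\|^2_{\Omega_1}+a_1\|\curl v'\|^2_{\Omega_1}\lesssim\mu E .
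\]
Let $w_1=R_{\partial\Omega_1\setminus\Gamma}\,v_\Gamma$, $w_2=R_{\partial\Omega_1}v'$ and $w=w_1+w_2$. By \eqref{R1} and \eqref{R2}, the first three terms of \eqref{claim} are $\lesssim\mu E$. Moreover
\[
\nabla p=\nabla(\theta q)+(v_\Gamma-w_1)+(v'-w_2).
\]
The potential of the last term is constant on $\Gamma$. The middle term has squared $L^2$ norm $\lesssim\mu E/\beta_2$. On the strip $\{-\ell<t<0\}$, Lemma \ref{lem:gauge} and \eqref{g} give $\|\nabla q\|^2+\ell^{-2}\|q\|^2\lesssim E/\beta_2$. Cutting $q$ off at $t=-\ell$ shows that $|q|^2_{H^{1/2}(\Gamma)}\lesssim E/\beta_2$. This proves \eqref{claim}.

The function $p$ is piecewise $H^2$, and its nodal interpolant satisfies $\nabla p_h=u-\Pi w$ in $\Omega_1$. By (K1),
\[
|p_h|_{H^{1/2}(\Gamma)}\lesssim|p|_{H^{1/2}(\Gamma)}+h\|\nabla w\|_{\Omega_1},
\]
and $\beta_2h^2\le a_1$. If $\Omega_1$ does not touch $\partial\Omega$, normalize $p_h$ to have mean zero on $\Gamma$. Extend $p_h$ to $\Omega_2$ as a discrete harmonic function that vanishes on $\partial\Omega$. Then $z=\nabla p_h\in Y_2$ satisfies $\|\beta^{1/2}z\|^2\lesssim(1+\mu)E$.

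Continue $w$ across $\Gamma$ by $w\circ\rho$, and define $w_h$ and $v_h$ from it as in Lemma \ref{lem:st2}. By \eqref{claim} and the first inequality in \eqref{strip}, the same estimates give $\|v_h\|_J^2+\|w_h\|_W^2\lesssim(1+\mu)E$. The remainder $u'=u-z-\Pi w_h-v_h$ vanishes in $\Omega_1$, and $\en{u'}^2\lesssim(1+\mu)E$. For $k=M=2$ there are no layers, so the proof of Lemma \ref{lem:st2} holds with $\beta_2$ in place of $b_2$. It gives $\mathcal C(u')\lesssim\en{u'}^2$, and hence $\mathcal C(u)\lesssim(1+\mu)E$.
\end{proof}

\begin{remark}\rm
This section concerns the HX preconditioner with the vector Laplacian of \cite{HX}. Some implementations use $\Pi^TA\Pi$ in its place \cite{KV}, and Theorems \ref{thm:lower} and \ref{thm:sharp} make no claim about that variant. Whether Theorem \ref{thm:main} extends to junctions of three or more materials remains open.
\end{remark}

\end{document}
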